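\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rint}{rint}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator*{\argmax}{argmax}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\xs}{x^\star}
\newcommand{\Wb}{\overline{W}}

\title{Sharp Last-Iterate Rates for Mirror Descent\\ at Boundary Equilibria of Monotone Games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

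\begin{abstract}
Gao and Pavel proved that continuous-time mirror descent (MD) converges exponentially to an interior Nash equilibrium of a relatively strongly monotone game, and left boundary equilibria open. We first show that $\|x(t)-\xs\|^2=o(1/t)$ in every strongly monotone Lipschitz game, for all compact convex strategy sets and all strongly convex regularizers, in continuous and in discrete time. The key step is that the distance to equilibrium is controlled by a quantity which is monotone up to a constant factor. The same step improves the norm rates given by the Legendre exponent; for the entropy it gives $\|x(t)-\xs\|=\bigO(1/t)$. We then settle the boundary question for relatively strongly monotone games. On polytopes the rate is exponential, with a larger exponent than was known in the interior, and twice that exponent for smooth regularizers. On general convex sets exponential convergence fails: the worst-case squared distance decays as $t^{-1-\Theta(1/\kappa)}$, where $\kappa$ is the condition number.
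\end{abstract}

\noindent\textbf{Key words.} Monotone Game, Mirror Descent, Dual Averaging, Boundary Equilibrium, Last-Iterate Convergence

\section{Introduction}

Under mirror descent (MD), each player accumulates payoff gradients in a dual variable and converts the sum into a strategy through a regularized best response. A basic question is how fast the strategies themselves, rather than their time averages, approach a Nash equilibrium (NE). Gao and Pavel \cite[Theorem 4.4]{GP} answered it for games that are $\eta$-strongly monotone relative to the regularizer $h$ and whose NE $\xs$ is interior. With learning rate $\gamma$ and regularization weight $\epsilon$, their bound for interior trajectories is
\begin{equation}\label{eq:GP}
D_h(\xs,x(t))\le e^{-\gamma\eta t/\epsilon}D_h(\xs,x(0)),
\end{equation}
where $D_h$ is the Bregman divergence. The first open problem in \cite[Section 7]{GP} is the rate at a boundary NE. There are three obstacles.
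\begin{enumerate}
\item[(i)] The pseudo-gradient need not vanish at a boundary NE, so the dual variable can drift to infinity while the strategies converge.
\item[(ii)] The natural Lyapunov function is no longer comparable to the squared distance. It also depends on the shape of the boundary and on the singularity of $h$ there.
\item[(iii)] With a concave potential, a bound on averages passes to the last iterate because the potential increases along the trajectory. A general game offers no such quantity.
\end{enumerate}

\textit{Literature review.} For arbitrary regularizers, Mertikopoulos and Staudigl \cite{MSt} proved that in strongly monotone problems the \emph{time average} of the MD trajectory has squared distance $\bigO(1/t)$ from $\xs$. Their Lyapunov function, which we also use, is the Fenchel coupling of \cite{MSa,MZ}. Besides \cite{GP}, exponential bounds under relative strong monotonicity were given by Pan, Li and Zhu \cite{PLZ} for regularizers of Legendre type.

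The closest work on the last iterate at the boundary is by Azizian, Iutzeler, Malick and Mertikopoulos \cite{AIMM21,AIMM}, in discrete time. Suppose that $D_h(\xs,x)=\bigO(\|x-\xs\|^q)$ with $0<q<2$, which corresponds to their \emph{Legendre exponent} $1-q/2$. They prove in \cite{AIMM} the tight bound $D_h(\xs,x(t))=\bigO(t^{-q/(2-q)})$, and strong convexity then gives the same bound for $\|x(t)-\xs\|^2$. They obtain faster rates along active linear constraints, and they also cover mirror-prox and optimistic methods. Their linear rate for the Euclidean regularizer concerns the projected gradient method, which differs at the boundary from the dual-space dynamics studied here. Recent work treats convergence of mirror flows in nonconvex optimization \cite{CFS} and lower bounds for regularized learning in potential games \cite{APPS}. We know of no earlier last-iterate rate in strongly monotone games that is valid for all regularizers and strategy sets.

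\textit{Contributions.} Our results come in two parts. In the first, no relation between the game and the regularizer is assumed. Theorem~\ref{thm:main} gives $\|x(t)-\xs\|^2=o(1/t)$ for MD and for its constant-step discretization, which replaces the time average in \cite{MSt} by the last iterate. The theorem also turns any polynomial bound on the Lyapunov function into a bound on the squared distance that is smaller by a factor of $t$. In the setting above, $t^{-q/(2-q)}$ improves to the optimal $t^{-2/(2-q)}$ (Theorem~\ref{thm:legendre}).

In the second part we return to the games of \cite{GP}. At interior equilibria, and at all equilibria of games on polytopes, we obtain an exponential rate with a strictly larger exponent than in \eqref{eq:GP} (Theorem~\ref{thm:exp}). On general convex sets we prove polynomial upper and lower bounds whose exponents exceed $1$ by amounts of the same order (Theorem~\ref{thm:poly}).

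The main tool is a packing argument for the average velocities of the dual variable. Finite dimensionality has been used in a similar spirit to bound the length of descent curves of convex functions \cite{MP,DDD}. Our argument bounds the growth of the gradient along such a curve instead. The resulting constant is very large and depends on the dimension, and we show that some exponential dependence is unavoidable.

\textit{Paper organization.} Sections~\ref{sec:prelim} and~\ref{sec:dyn} fix the setting. Sections~\ref{sec:strong} and~\ref{sec:rel} state the two groups of results. Section~\ref{sec:cases} gives the examples that show sharpness, and Section~\ref{sec:concl} concludes. Proofs are collected in Section~\ref{sec:app}.

\section{Review of Notation and Preliminary Concepts}\label{sec:prelim}

\textit{Convex analysis.} We use the Euclidean norm and inner product, and the standard facts in \cite{Roc}. For a convex set $\mathcal C$, we write $\rint\mathcal C$ for its relative interior, $N_{\mathcal C}(x)$ for its normal cone and $\pi_{\mathcal C}$ for the projection onto it. Let $h$ be closed and convex with domain $\Omega$, and let $h^\star$ be its conjugate. We call $h$ \emph{steep} if $\dom\partial h=\rint\Omega$. We call $h$ \emph{differentiable} if for each $x\in\dom\partial h$ there is a vector $\nabla h(x)$, parallel to the affine hull of $\Omega$, such that the one-sided derivative $h'(x;x'-x)$ equals $\ip{\nabla h(x)}{x'-x}$ for all $x'\in\Omega$. In that case
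\[
D_h(x',x)=h(x')-h(x)-\ip{\nabla h(x)}{x'-x}.
\]

\textit{Concave games.} Player $p\in\{1,\dots,N\}$ chooses $x^p\in\Omega^p\subset\R^{n_p}$ and receives a payoff $\mathcal U^p(x)$ that is concave and continuously differentiable in $x^p$. Put $\Omega=\prod_p\Omega^p\subset\R^n$. The pseudo-gradient is $U(x)=(\nabla_{x^p}\mathcal U^p(x))_p$.

\begin{assumption}\label{as:game}
Each $\Omega^p$ is non-empty, compact and convex, and $U$ is $L$-Lipschitz on $\Omega$.
\end{assumption}

A NE then exists, and $\xs\in\Omega$ is a NE exactly when
\begin{equation}\label{eq:VI}
\ip{U(\xs)}{x-\xs}\le0\qquad\text{for all }x\in\Omega .
\end{equation}
The game is \emph{$\mu$-strongly monotone} if $\ip{U(x)-U(x')}{x-x'}\le-\mu\|x-x'\|^2$ on $\Omega\times\Omega$.

\section{Dual-Space Game Dynamics}\label{sec:dyn}

Player $p$ uses a regularizer $\vartheta^p$, and we set $h(x)=\sum_p\vartheta^p(x^p)$.

\begin{assumption}\label{as:reg}
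Each $\vartheta^p$ is closed, proper and $\rho$-strongly convex, with domain $\Omega^p$.
\end{assumption}

Assumptions~\ref{as:game} and~\ref{as:reg} are in force throughout. For $\epsilon>0$, the mirror map
\[
C_\epsilon(z)=\argmax_{x\in\Omega}\,[\ip{z}{x}-\epsilon h(x)]
\]
is the gradient of $(\epsilon h)^\star$ and is $(\epsilon\rho)^{-1}$-Lipschitz.

\textit{Mirror descent.} For $\gamma>0$ and $z(0)\in\R^n$, the dynamics
\begin{equation}\label{eq:MD}
\dot z=\gamma U(x),\qquad x=C_\epsilon(z)\tag{MD}
\end{equation}
have a unique solution on $[0,\infty)$.

\textit{Dual averaging.} The discrete-time version \cite{Nes} is
\begin{equation}\label{eq:DA}
z(t+1)=z(t)+\gamma U(x(t)),\qquad x(t)=C_\epsilon(z(t)),\qquad t=0,1,2,\dots\tag{DA}
\end{equation}
For steep differentiable $h$ this is the mirror descent method of \cite{AIMM}. For the entropy on a product of simplices, MD gives the replicator dynamics and DA gives multiplicative weights. In statements about DA, all times are integers.

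\textit{Lyapunov function.} Given a NE $\xs$, the Fenchel coupling \cite{MSa,MZ} is
\[
F(z)=\epsilon h(\xs)+(\epsilon h)^\star(z)-\ip{z}{\xs}.
\]
It is convex and non-negative, with $\nabla F(z)=C_\epsilon(z)-\xs$. Along a trajectory we write
\[
y(t)=x(t)-\xs,\qquad V(t)=F(z(t)),\qquad W(t)=-\ip{U(x(t))}{y(t)}.
\]
For MD we have $\dot V=-\gamma W$, so we call $W$ the \emph{dissipation}.

\section{Rate of Convergence in Strongly Monotone Games}\label{sec:strong}

This section uses only the following consequence of strong monotonicity and \eqref{eq:VI}, known as strong variational stability \cite{MZ}.

\begin{assumption}\label{as:stab}
There are a NE $\xs$ and $\mu>0$ such that $\ip{U(x)}{x-\xs}\le-\mu\|x-\xs\|^2$ for all $x\in\Omega$.
\end{assumption}

Increasing $L$ if necessary, we take $\kappa:=L/\mu\ge1$. For DA we always require
\begin{equation}\label{eq:step}
\gamma\le\frac{\epsilon\rho\mu}{2L^2}.
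\end{equation}
For MD, $\gamma>0$ is arbitrary.

\subsection{Arbitrary Regularizers}

\begin{theorem}\label{thm:main}
Let Assumption~\ref{as:stab} hold and put $K=(6\kappa)^{8(9\kappa)^{2n}}$. Along every trajectory of MD or DA, for all $0\le s<t$,
\begin{equation}\label{eq:quasi}
W(t)\le K\,W(s)
\end{equation}
and
\begin{equation}\label{eq:transfer}
\|x(t)-\xs\|^2\le\frac{2K}{\gamma\mu}\,\frac{V(s)-V(t)}{t-s}.
\end{equation}
In particular $\|x(t)-\xs\|^2\le 2KV(0)/(\gamma\mu t)$, and $\|x(t)-\xs\|^2=o(1/t)$ as $t\to\infty$.
\end{theorem}

\begin{remark}
The constant $K$ does not depend on the strategy sets, the regularizers, the initial condition or $\|U(\xs)\|$. We do not need $h$ to be differentiable, or $V(t)$ to tend to zero. The exponent of $t$ is optimal by Example~\ref{ex:profile}. By Example~\ref{ex:dim}, any valid constant grows at least exponentially in $n$, even for $\kappa\le9$.
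\end{remark}

\subsection{Regularizers with Controlled Growth}

Inequality \eqref{eq:transfer} with $s=\lfloor t/2\rfloor$ converts the decay of $V$ into faster decay of the distance. We give two applications.

\begin{definition}
The set $\Omega$ is \emph{conic at $\xs$ with radius $r>0$} if $2x-\xs\in\Omega$ whenever $x\in\Omega$ and $\|x-\xs\|\le r$.
\end{definition}

Every convex set is conic at its relative interior points. A polytope is conic at all of its points.

\begin{theorem}\label{thm:legendre}
Let Assumption~\ref{as:stab} hold and let $h$ be differentiable. Suppose that $h$ is steep or that $\Omega$ is conic at $\xs$. If $D_h(\xs,x)=\bigO(\|x-\xs\|^q)$ as $x\to\xs$ in $\dom\partial h$, where $0<q<2$, then every trajectory of MD or DA satisfies
\[
\|x(t)-\xs\|=\bigO\big(t^{-1/(2-q)}\big).
\]
\end{theorem}

\begin{remark}
This exponent is $2/q$ times the one obtained from the Bregman bound of \cite{AIMM} by strong convexity. For the entropy on a product of simplices, $D_h(\xs,x)=\sum_{i:\,\xs_i>0}\xs_i\log(\xs_i/x_i)$, so we may take $q=1$. The replicator dynamics and multiplicative weights therefore satisfy $\|x(t)-\xs\|=\bigO(1/t)$, in place of $\bigO(t^{-1/2})$. This covers all coordinates and needs no strict complementarity.
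\end{remark}

\begin{theorem}\label{thm:subdiff}
Let Assumption~\ref{as:stab} hold and suppose that $\partial h(\xs)\ne\varnothing$. Put $\kappa'=\kappa$ for MD and $\kappa'=4\kappa$ for DA. Then every trajectory satisfies
\[
\|x(t)-\xs\|^2=\bigO\big(t^{-1-1/(2\kappa'+1)}\big).
\]
\end{theorem}

\begin{remark}
The proofs use the inequality in Assumption~\ref{as:stab} only at points of the trajectory. The asymptotic rates of this section thus hold for any trajectory that converges to a NE near which that inequality holds, even if the game is not monotone.
\end{remark}

\section{Rate of Convergence in Relatively Strongly Monotone Games}\label{sec:rel}

In this section $h$ is differentiable and we consider MD.

\begin{definition}[\cite{GP}]\label{def:rel}
The game is \emph{$\eta$-relatively strongly monotone}, with $\eta>0$, if for all $x,x'\in\dom\partial h$,
\[
\ip{U(x)-U(x')}{x-x'}\le-\eta\big(D_h(x,x')+D_h(x',x)\big).
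\]
\end{definition}

Since $U$ is Lipschitz, this condition restricts the regularizer as well as the game.

\begin{proposition}\label{prop:smooth}
In an $\eta$-relatively strongly monotone game, $\dom\partial h=\Omega$ and $\nabla h$ is $(L/\eta)$-Lipschitz on $\Omega$. Moreover, the game is $\eta\rho$-strongly monotone.
\end{proposition}

So the entropy never satisfies Definition~\ref{def:rel} under Assumption~\ref{as:game}, although it is covered by Section~\ref{sec:strong}. For the games of this section the NE is unique, $D_h(\xs,x)$ is comparable to $\|x-\xs\|^2$, and we take $\mu=\eta\rho$ and $\kappa=L/(\eta\rho)$.

\subsection{Interior Equilibria and Polytopes}

\begin{theorem}\label{thm:exp}
Let the game be $\eta$-relatively strongly monotone and put $\beta=(1+\kappa^{-1/2})\gamma\eta/\epsilon$.
\begin{itemize}
\item[(i)] If the trajectory stays in $\rint\Omega$, then $D_h(\xs,x(t))\le e^{-\beta t}D_h(\xs,x(0))$.
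\item[(ii)] If $\Omega$ is conic at $\xs$ with radius $r$, then for every $z(0)\in\R^n$ and $t\ge0$,
\[
D_h(\xs,x(t))\le\frac{V(0)}{\epsilon}\exp\Big(\frac{2V(0)}{\epsilon\rho r^2}-\beta t\Big).
\]
\item[(iii)] Suppose, in addition to the hypothesis of (ii), that $\nabla h(x)=\nabla h(\xs)+Q(x-\xs)+\bigO(\|x-\xs\|^{1+\delta})$ for some matrix $Q$ and some $\delta>0$. Then $D_h(\xs,x(t))=\bigO(e^{-2\gamma\eta t/\epsilon})$.
\end{itemize}
\end{theorem}

\begin{remark}
Take $\Omega=[-1,1]$, $h(x)=x^2/2$, $U(x)=-x$, $\gamma=\epsilon=1$ and $z(0)=R>1$. Then $V(0)=R-1/2$ and $x(t)=\min\{1,e^{R-1-t}\}$. Hence the exponent in (iii) is optimal, and the prefactor in (ii) must grow exponentially with $V(0)$. This delay at the boundary was pointed out in \cite{GP}. The gain over \eqref{eq:GP} comes from keeping both divergences in Definition~\ref{def:rel} and bounding their ratio, which is the symmetry coefficient of \cite{BBT}.
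\end{remark}

\subsection{General Convex Strategy Sets}

Without the conic hypothesis, there is no exponential rate.

\begin{theorem}\label{thm:poly}
\leavevmode
\begin{itemize}
\item[(i)] In every $\eta$-relatively strongly monotone game, every trajectory of MD satisfies
\[
\|x(t)-\xs\|^2=\bigO\big(t^{-1-1/(2\kappa+1)}\big),
\]
and the same bound holds for $D_h(\xs,x(t))$.
\item[(ii)] Let $0<\theta\le1/3$, $h=\frac12\|\cdot\|^2$ and $\gamma=\epsilon=1$. There is a relatively strongly monotone two-player zero-sum game with quadratic payoffs and $\kappa\le31/\theta$, and a trajectory of MD, such that
\[
\|x(t)-\xs\|^2\sim2\,t^{-1-\theta}\qquad(t\to\infty).
\]
One can take $n=\bigO(\log(1/\theta))$. If the bound on $\kappa$ is dropped, both strategy sets can be taken in $\R^3$.
\end{itemize}
\end{theorem}

Thus, for $\kappa\ge93$, the best exponent valid for all games with condition number at most $\kappa$ lies between $1+1/(2\kappa+1)$ and $1+31/\kappa$. In particular, the exponent in Theorem~\ref{thm:main} is optimal even for the Euclidean regularizer in a fixed dimension.

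\section{Case Studies}\label{sec:cases}

\begin{example}[\textbf{Prescribed Decay}]\label{ex:profile}
Let $\xi:[0,\infty)\to(0,1]$ be continuously differentiable, with $\xi(0)=1$, $-\xi\le\dot\xi<0$ and $\int_0^\infty\xi^2<\infty$. Take one player with $\Omega=[0,1]$, $U(x)=-x$ and $\gamma=\epsilon=1$. Define $h$, up to a constant, by $h'(\xi(t))=-\int_0^t\xi$. Then $h''(\xi)=-\xi/\dot\xi\ge1$, and Fubini's theorem gives $\int_0^1|h'|=\int_0^\infty\xi^2<\infty$. So $h$ extends to $[0,1]$ and satisfies Assumption~\ref{as:reg}. The solution of MD with $z(0)=0$ is $x(t)=\xi(t)$, and $\xs=0$.

The choice $\xi(t)^2=e/\big((t+e)\log^2(t+e)\big)$ shows that the exponent in Theorem~\ref{thm:main} cannot be increased. The choice $\xi(t)=(1+(2-q)t)^{-1/(2-q)}$ gives $h''(x)=x^{q-2}$ and $D_h(0,x)=x^q/q$, so Theorem~\ref{thm:legendre} is sharp for each $q$. This second choice is the continuous-time form of the entropic and fractional power examples in \cite{AIMM}.
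\end{example}

The other two examples use the following family of games. Given a compact convex set $\mathcal C\subset\R^d$, a vector $b$, a number $\eta>0$ and a skew-symmetric matrix $J$, let $\Omega^1=\Omega^2=\mathcal C$ and
\begin{equation}\label{eq:family}
\mathcal U^1(x)=-\mathcal U^2(x)=\ip{b}{x^1-x^2}-\frac\eta2\big(\|x^1\|^2-\|x^2\|^2\big)+\ip{x^1}{Jx^2}.
\end{equation}
Then $U(x)=(b-\eta x^1+Jx^2,\ b-\eta x^2+Jx^1)$. For $h=\frac12\|\cdot\|^2$ the game is $\eta$-relatively strongly monotone, with $L=(\eta^2+\|J\|^2)^{1/2}$. For $\gamma=1$, every solution of
\begin{equation}\label{eq:diag}
\dot Z=b-\eta X+JX,\qquad X=\pi_{\mathcal C}(Z/\epsilon)
\end{equation}
gives a solution $z=(Z,Z)$, $x=(X,X)$ of MD.

\begin{example}[\textbf{A Spiral Strategy Set}]\label{ex:spiral}
Identify $\R^3$ with $\mathbb C\times\R$, and let $b=(0,-1)$ and $J(\zeta,a)=(i\zeta,0)$. Let $\mathcal C$ be the closed convex hull of a spiral
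\[
X(t)=\big(t^{-(1+\theta)/2}e^{i\omega\log t},\ a(t)\big),\qquad t\ge t_0,
\]
whose height $a(t)$ is asymptotic to a positive multiple of $t^{-1-\theta}$. The spiral winds down a nearly parabolic bowl towards the equilibrium at the origin. In Section~\ref{sec:app} we choose $\omega$, $\eta$ and $a$ so that $X(t)$ solves \eqref{eq:diag} exactly. This is the three-dimensional example in Theorem~\ref{thm:poly}(ii). Superposing several frequencies gives the bound $\kappa\le31/\theta$.
\end{example}

\begin{example}[\textbf{Overshoot in High Dimension}]\label{ex:dim}
Let $m\ge1$, let $e_0,\dots,e_m$ be the standard basis of $\R^{m+1}$, and put $e_{-1}=e_{m+1}=0$. In \eqref{eq:family} take
\[
\mathcal C=\conv\{0,e_0,2e_1,\dots,2^me_m\},\qquad b=0,\qquad\eta=1,\qquad Je_k=4(e_{k+1}-e_{k-1}).
\]
Then $\xs=0$, $\kappa\le9$ and $n=2m+2$. Call $S_k=2^kZ_k$ the score of the vertex $2^ke_k$; the origin has score $0$. Start from $S_0=2$ and $S_k=-14\cdot2^{-k}$ for $k\ge1$, so that $V(0)\le4$ for every $\epsilon$.

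Let $\epsilon\to0$. The solutions $Z$ are uniformly Lipschitz, and $X$ maximizes $\ip{Z}{\cdot}$ over $\mathcal C$ up to $\bigO(\epsilon)$. Taking uniform limits of $Z$ and weak limits of $X$, every limit satisfies $\dot Z=(J-I)X$ with $X\in\argmax_{\mathcal C}\ip{Z}{\cdot}$ almost everywhere. When $X=2^ke_k$, the only scores that change are
\[
\dot S_{k-1}=-2\cdot4^k,\qquad\dot S_k=-4^k,\qquad\dot S_{k+1}=8\cdot4^k .
\]
By induction, vertex $k$ has the highest score during a phase of length $8^{-k}$, for $k=0,\dots,m$ in turn. In this phase $S_k$ falls from $2^{1-k}$ to $2^{-k}$, $S_{k-1}$ falls from $2^{1-k}$ to $0$, $S_{k+1}$ rises to $2^{-k}$, and all other scores are non-positive. The tie at the end of the phase is broken at once, since both tied vertices give $\dot S_{k+1}-\dot S_k>0$. So the limit is unique on these phases.

At the midpoint $t_*\ge1$ of phase $m$ we get $\|x(t_*)\|^2\to2\cdot4^m$, whereas $\|x(0)\|^2\to2$. Since $W=\|x\|^2$ here, neither \eqref{eq:quasi} nor \eqref{eq:transfer} can hold with a constant $K<4^{m-1}=2^{n-4}$.
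\end{example}

\section{Conclusions}\label{sec:concl}

In a strongly monotone game, the last iterate of MD has squared error $o(1/t)$ whatever the regularizer and wherever the equilibrium lies. Relative strong monotonicity gives an exponential rate on polytopes. On general convex sets it improves the worst-case polynomial exponent only by an amount of order $1/\kappa$.

Several questions remain. For fixed $\kappa\ge9$, the best constant in Theorem~\ref{thm:main} lies between an exponential and a double exponential in $n$, so the rates derived from it are mainly of asymptotic interest. It may be much smaller for particular geometries, such as the entropy on a simplex. Our lower bounds are proved only in continuous time. We have not treated noisy feedback, optimistic methods, or the discounted and actor-critic dynamics of \cite{GP}.

\section{Appendix}\label{sec:app}

We begin with three lemmas of a standard kind; compare \cite{MZ,AIMM}.

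\begin{lemma}\label{lem:fenchel}
Let $h$ be differentiable and $x=C_\epsilon(z)$. Then $F(z)\ge\epsilon D_h(\xs,x)$, with equality if $x+\lambda(x-\xs)\in\Omega$ for some $\lambda>0$.
\end{lemma}

\begin{proof}
By definition, $F(z)-\epsilon D_h(\xs,x)=\ip{z-\epsilon\nabla h(x)}{x-\xs}$. Optimality of $x$ gives $\ip{z-\epsilon\nabla h(x)}{x'-x}\le0$ for all $x'\in\Omega$. Take $x'=\xs$, and then $x'=x+\lambda(x-\xs)$.
\end{proof}

\begin{lemma}\label{lem:descent}
Under Assumption~\ref{as:stab}, MD satisfies $-\dot V=\gamma W\ge\gamma\mu\|y\|^2$, and DA satisfies
\[
V(t)-V(t+1)\ge\max\Big\{\frac\gamma2W(t+1),\ \frac{\gamma\mu}4\|y(t)\|^2\Big\}.
\]
\end{lemma}

\begin{proof}
The first claim is the chain rule. For DA, use primes for time $t+1$ and put $\Delta=x'-x$. Since $F$ is convex with $(\epsilon\rho)^{-1}$-Lipschitz gradient,
\[
V-V'\ge-\gamma\ip{U(x)}{y'}+\frac{\epsilon\rho}2\|\Delta\|^2\ge\gamma W'-\gamma L\|\Delta\|\|y'\|+\frac{\epsilon\rho}2\|\Delta\|^2 .
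\]
We have $L\|\Delta\|\|y'\|\le\frac12W'+\frac{L^2}{2\mu}\|\Delta\|^2$, and $\epsilon\rho/2\ge\gamma L^2/\mu$ by \eqref{eq:step}. As $L\ge\mu$, it follows that $V-V'\ge\frac\gamma2(W'+\mu\|\Delta\|^2)$. Finally, $W'+\mu\|\Delta\|^2\ge\mu(\|y'\|^2+\|\Delta\|^2)\ge\frac\mu2\|y\|^2$.
\end{proof}

\begin{lemma}\label{lem:ode}
Let $c,\nu>0$ and $V\ge0$. If $\dot V\le-cV^{1+\nu}$ for all large $t$, or $V(t+1)\le V(t)-cV(t)^{1+\nu}$ for all large integers $t$, then $V(t)=\bigO(t^{-1/\nu})$.
\end{lemma}

\begin{proof}
While $V>0$, the quantity $V^{-\nu}$ grows by at least $c\nu$ per unit time. In discrete time this follows from $(1-s)^{-\nu}\ge1+\nu s$ for $0\le s<1$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
Replacing $(U,\gamma)$ by $(U/\mu,\gamma\mu)$ leaves the trajectory, condition \eqref{eq:step} and the assertions unchanged. So assume $\mu=1$ and $L=\kappa$. Put $u=U(\xs)$ and $a(t)=-\ip{u}{y(t)}$. By Assumption~\ref{as:stab}, \eqref{eq:VI} and Lipschitz continuity,
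\begin{equation}\label{eq:basic}
\|y\|^2\le W,\qquad0\le a\le W+\kappa\|y\|^2\le2\kappa W .
\end{equation}

\emph{Step 1: bounds on averages.} For $s<t$ define
\[
\Wb(s,t)=\frac{V(s)-V(t)}{\gamma(t-s)},\qquad v(s,t)=\frac{z(t)-z(s)}{\gamma(t-s)}-u .
\]
The vector $v(s,t)$ is the average of $U(x)-u$ over $[s,t)$. Thus $\|v(s,t)\|^2$ is at most $\kappa^2$ times the average of $\|y\|^2$ over $[s,t)$. For both dynamics, Lemma~\ref{lem:descent} gives
\begin{equation}\label{eq:avg}
\Wb(s,t)\ge\frac12\inf_{(s,t]}W,\qquad\|v(s,t)\|\le2\kappa\sqrt{\Wb(s,t)} .
\end{equation}
The gradient inequalities for $F$ at $z(t)$ and at $z(s)$ read
\begin{equation}\label{eq:convex}
a(t)-\ip{y(t)}{v(s,t)}\ \le\ \Wb(s,t)\ \le\ a(s)-\ip{y(s)}{v(s,t)} .
\end{equation}
The right inequality, with \eqref{eq:basic} and \eqref{eq:avg}, yields
\[
\Wb(s,t)\le2\kappa W(s)+2\kappa\sqrt{W(s)\Wb(s,t)}\le4\kappa^2W(s)+\tfrac12\Wb(s,t).
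\]
With $B=8\kappa^2$ we conclude that
\begin{equation}\label{eq:forward}
\Wb(s,t)\le B\,W(s),\qquad\|v(s,t)\|\le B\sqrt{W(s)}\qquad\text{for all }s<t .
\end{equation}

\emph{Step 2: last exit times.} Put $M=16B^2$ and $m=\lfloor(9\kappa)^{2n}\rfloor$. Since $M\le(6\kappa)^4$, we have $M^{2m}\le K$. Suppose that \eqref{eq:quasi} fails, so $W(T)>KW(s)$ for some $s<T$. Choose $g_0>0$ with $W(s)\le g_0^2<W(T)/K$. For $k=0,\dots,m$ set
\[
g_k=M^kg_0,\qquad t_k=\max\{t\in[s,T]:W(t)\le g_k^2\}.
\]
The maximum exists because $W$ is continuous or time is discrete, and $t_k<T$. Write $y_k=y(t_k)$ and $v_k=v(t_k,T)$. Since $W>g_k^2$ on $(t_k,T]$, inequalities \eqref{eq:basic}, \eqref{eq:avg} and \eqref{eq:forward} give
\begin{equation}\label{eq:levels}
\|y_k\|\le g_k,\qquad\|v_k\|\le Bg_k,\qquad\tfrac12g_k^2\le\Wb(t_k,T)\le Bg_k^2 .
\end{equation}
The intervals $[g_k^2/2,Bg_k^2]$ are disjoint, so $t_0<t_1<\dots<t_m$.

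\emph{Step 3: the rescaled velocities are separated.} Fix $k<j$, so that $g_k\le g_j/M$, and put $v'=v(t_k,t_j)$. The left inequality of \eqref{eq:convex} on $[t_k,t_j]$, together with \eqref{eq:forward}, gives $a(t_j)-\ip{y_j}{v'}\le Bg_k^2$. Since $a(t_j)\ge0$ and $\|v'\|\le Bg_k$, this has two consequences:
\begin{equation}\label{eq:two}
\ip{y_j}{v'}\ge-Bg_k^2,\qquad a(t_j)\le Bg_k^2+Bg_jg_k\le\frac{2B}Mg_j^2 .
\end{equation}
The right inequality of \eqref{eq:convex} on $[t_j,T]$ now gives
\begin{equation}\label{eq:own}
\ip{y_j}{v_j}\le a(t_j)-\Wb(t_j,T)\le-\Big(\frac12-\frac{2B}M\Big)g_j^2 .
\end{equation}
Let $\lambda=(T-t_j)/(T-t_k)\in(0,1)$, so that $v_k=(1-\lambda)v'+\lambda v_j$. Since $V$ is non-increasing, $\lambda\Wb(t_j,T)\le\Wb(t_k,T)$. By \eqref{eq:levels} this implies $\lambda g_j^2\le2Bg_k^2$. Using \eqref{eq:levels} and \eqref{eq:two},
\begin{equation}\label{eq:other}
\ip{y_j}{v_k}\ge-Bg_k^2-\lambda Bg_j^2\ge-3B^2g_k^2 .
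\end{equation}
As $\|y_j\|\le g_j$, inequalities \eqref{eq:own} and \eqref{eq:other} show that
\[
\Big\|\frac{v_k}{g_k}-\frac{v_j}{g_j}\Big\|\ge\Big\langle\frac{y_j}{g_j},\frac{v_k}{g_k}-\frac{v_j}{g_j}\Big\rangle\ge\frac12-\frac{2B+3B^2}M\ge\frac14 .
\]

\emph{Step 4: packing.} The open balls of radius $1/8$ about the $m+1$ points $v_k/g_k$ are disjoint, and they lie in a ball of radius $B+1/8$ in $\R^n$. Comparing volumes gives $m+1\le(8B+1)^n\le(9\kappa)^{2n}$. This contradicts the choice of $m$ and proves \eqref{eq:quasi}.

By \eqref{eq:basic}, \eqref{eq:quasi} and \eqref{eq:avg},
\[
\|y(t)\|^2\le W(t)\le K\inf_{(s,t]}W\le2K\,\Wb(s,t),
\]
which is \eqref{eq:transfer}. Finally, $V$ is non-increasing and non-negative, so $V(\lfloor t/2\rfloor)-V(t)\to0$. Taking $s=\lfloor t/2\rfloor$ gives $\|y(t)\|^2=o(1/t)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:legendre}}]
By Theorem~\ref{thm:main}, $x(t)\to\xs$. The equality case of Lemma~\ref{lem:fenchel} applies at all times if $h$ is steep, and at all large times if $\Omega$ is conic at $\xs$. Hence $V=\bigO(\|y\|^q)$, that is, $\|y\|^2\ge cV^{2/q}$ for some $c>0$ and all large $t$. Lemmas~\ref{lem:descent} and~\ref{lem:ode} give $V(t)=\bigO(t^{-q/(2-q)})$, as in \cite{AIMM}. Now \eqref{eq:transfer} with $s=\lfloor t/2\rfloor$ gives $\|y(t)\|^2=\bigO(t^{-2/(2-q)})$.
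\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:subdiff}}]
If $V$ ever vanishes, then $y=0$ afterwards by \eqref{eq:transfer}. So assume $V>0$. Choose $z^\star\in\epsilon\,\partial h(\xs)$, so that $F(z^\star)=0$, and put $u=U(\xs)$. Define
\[
R(t)=\|z(0)-z^\star\|+\gamma L\int_0^t\|y(s)\|\,ds>0,
\]
with the integral replaced by the sum over $0\le s<t$ for DA. By convexity of $F$ and \eqref{eq:VI},
\begin{equation}\label{eq:VR}
V\le\ip{y}{z-z^\star}\le\ip{y}{z-z^\star-\gamma tu}\le\|y\|R .
\end{equation}
For MD, this gives $\dot V\le-\gamma\mu\|y\|V/R=-V\dot R/(\kappa R)$. For DA, put $\delta=\gamma L\|y(t)\|/R(t)$. Then $R(t+1)=(1+\delta)R(t)$, and by Lemma~\ref{lem:descent},
\[
V(t+1)\le\Big(1-\frac\delta{4\kappa}\Big)V(t)\le(1+\delta)^{-1/(4\kappa)}V(t).
\]
In both cases $V^{\kappa'}R$ is non-increasing. By \eqref{eq:VR}, $\|y\|\ge V/R\ge cV^{1+\kappa'}$ for some $c>0$. Lemmas~\ref{lem:descent} and~\ref{lem:ode} give $V(t)=\bigO(t^{-1/(2\kappa'+1)})$. Apply \eqref{eq:transfer} with $s=\lfloor t/2\rfloor$.
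\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref{prop:smooth}}]
Work in the affine hull of $\Omega$. The sum of the two divergences in Definition~\ref{def:rel} is $\ip{\nabla h(x)-\nabla h(x')}{x-x'}$. Hence, for $x,x'\in\rint\Omega$,
\begin{equation}\label{eq:hess}
\rho\|x-x'\|^2\le\ip{\nabla h(x)-\nabla h(x')}{x-x'}\le\frac L\eta\|x-x'\|^2 .
\end{equation}
Local mollifications of $h$ therefore have Hessians between $0$ and $(L/\eta)I$. So $\nabla h$ is $(L/\eta)$-Lipschitz on $\rint\Omega$, and it has a Lipschitz extension $g$ to $\Omega$. A closed convex function is continuous along segments in its domain. Approaching $x$ and $x'$ from a relative interior point, we obtain
\[
h(x')-h(x)=\int_0^1\ip{g(x+s(x'-x))}{x'-x}\,ds\qquad\text{for all }x,x'\in\Omega .
\]
Thus $g(x)\in\partial h(x)$ and $g=\nabla h$ on all of $\Omega$, and \eqref{eq:hess} extends to $\Omega$. Strong monotonicity follows from the left inequality in \eqref{eq:hess}.
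\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:exp}}]
Put $\chi=\kappa^{-1/2}$. For $x=\xs+y\in\Omega$, let $\varphi(s)=h(\xs+sy)$ on $[0,1]$. By \eqref{eq:hess}, $\varphi'$ is Lipschitz and $\rho\|y\|^2\le\varphi''\le\kappa\rho\|y\|^2$ almost everywhere. Splitting the following integral at $s=1/(1+\chi)$,
\[
D_h(x,\xs)-\chi D_h(\xs,x)=\int_0^1\big(1-(1+\chi)s\big)\varphi''(s)\,ds\ge\frac{\rho(1-\kappa\chi^2)}{2(1+\chi)}\|y\|^2=0 .
\]
By \eqref{eq:VI} and Definition~\ref{def:rel},
\begin{equation}\label{eq:both}
\dot V\le-\gamma\eta\big(D_h(\xs,x)+D_h(x,\xs)\big)\le-\beta\epsilon D_h(\xs,x).
\end{equation}

(i) On $\rint\Omega$ we have $V=\epsilon D_h(\xs,x)$ by Lemma~\ref{lem:fenchel}, so $\dot V\le-\beta V$.

(ii) Put $V_r=\epsilon\rho r^2/2$. If $\|y\|\le r$, then $\epsilon D_h(\xs,x)=V$ by Lemma~\ref{lem:fenchel}. Otherwise $\epsilon D_h(\xs,x)\ge V_r$. Hence $\dot V\le-\beta\min\{V,V_r\}$, and so $\frac{d}{dt}(\log V+V/V_r)\le-\beta$ while $V>0$. Integrate and use $\epsilon D_h(\xs,x)\le V$.

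(iii) Both divergences in \eqref{eq:both} equal $\frac12\ip{Qy}{y}+\bigO(\|y\|^{2+\delta})$, and both are at least $\frac\rho2\|y\|^2$. So, for some $c>0$ and all large $t$,
\[
\dot V\le-\frac{\gamma\eta}\epsilon\big(2-c\|y\|^\delta\big)V .
\]
By (ii), $\int_0^\infty\|y\|^\delta dt<\infty$. Gr\"onwall's inequality completes the proof.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:poly}}]
Part (i) follows from Proposition~\ref{prop:smooth} and Theorem~\ref{thm:subdiff}. For (ii), we construct a curve $X(t)$ and normal vectors $\nu(t)$ to its convex hull such that $Z=X+\nu$ solves \eqref{eq:diag}.

\emph{Step 1: parameters.} Put $\alpha=(1+\theta)/2\in(1/2,2/3]$. For an integer $m\ge1$ and $0<\omega\le1/m$, define
\[
\omega_k=k\omega,\qquad d_k=\frac{2(m+1-k)}{m(m+1)}\quad(1\le k\le m),\qquad\eta=\frac\theta{10}\sum_kd_k\omega_k=\frac{\theta\omega(m+2)}{30}.
\]
Note that $\sum_kd_k=1$ and $\omega_k\le1$. We require
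\begin{equation}\label{eq:param}
2\eta\sinh\frac{\pi}{2\omega}\ge1 .
\end{equation}
This can be arranged in two ways. We may take $m=1$ and $\omega$ small. Or we may take $\omega=1/m$, so that $\eta\ge\theta/30$, with a suitable $m=\bigO(\log(1/\theta))$.

Let $S(\tau)=\sum_kd_k\sin(\omega_k\tau)$. This function is odd and $|S|\le1$. Also $S\ge0$ on $[0,\pi/\omega]$, by the classical inequality of Luk\'acs,
\[
\sum_{k=1}^m(m+1-k)\sin k\phi=\frac{(m+1)\sin\phi-\sin((m+1)\phi)}{4\sin^2(\phi/2)}\ge0\qquad(0<\phi\le\pi).
\]
Together with \eqref{eq:param} and $\alpha>1/2$, this gives
\begin{equation}\label{eq:sine}
S(\tau)+2\eta\sinh(\alpha\tau)\ge0\qquad\text{for all }\tau\ge0 .
\end{equation}

\emph{Step 2: the curve.} We work in $\mathbb C^m\times\R$, with the real inner product $\ip{\zeta}{\zeta'}=\operatorname{Re}\sum_k\bar\zeta_k\zeta'_k$ on $\mathbb C^m$. Take $b=(0,-1)$ and $J(\zeta,a)=(i\zeta,0)$. With $\lambda_k=-\alpha+i\omega_k$, set
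\[
\zeta_k(t)=\sqrt{d_k}\,t^{\lambda_k},\qquad w_k(t)=\frac{i-\eta}{\lambda_k+1}\sqrt{d_k}\,t^{\lambda_k+1}.
\]
Then $\|\zeta(t)\|=t^{-\alpha}$ and $\dot w=(i-\eta)\zeta$. A direct calculation gives
\begin{equation}\label{eq:c}
\ip{w-\zeta}{\dot\zeta}=-ct^{-2\alpha}+\alpha t^{-2\alpha-1},\qquad
c=\sum_kd_k\,\frac{\theta\omega_k-\eta\big(\alpha(1-\alpha)+\omega_k^2\big)}{(1-\alpha)^2+\omega_k^2}.
\end{equation}
The denominators are at most $5/4$, and $\alpha(1-\alpha)\le2(1-\alpha)^2$. Hence $c\ge8\eta-2\eta=6\eta$, and so $c/(2\alpha)\ge9\eta/2$.

We define the height $a$ on $[t_1,\infty)$ by the equations
\begin{equation}\label{eq:height}
a(t)=\int_t^\infty\frac{cs^{-2\alpha}-\alpha s^{-2\alpha-1}}{\sigma(s)}\,ds,\qquad\sigma(t)=t+a(t)-\eta\int_t^\infty a(s)\,ds .
\end{equation}
To solve them, consider continuous functions $a$ with $\|a\|_*:=\sup_{t\ge t_1}t^{2\alpha}|a(t)|\le c$. Uniformly on this ball, $\sigma(t)=t+\bigO(t^{-\theta})$. Replacing $a$ by $\tilde a$ changes $\sigma(t)$ by $\bigO(\|a-\tilde a\|_*t^{-\theta})$. So the first integral in \eqref{eq:height} equals $(c/(2\alpha)+o(1))t^{-2\alpha}$, and as a map of $a$ it has Lipschitz constant $\bigO(t_1^{-1-\theta})$ in $\|\cdot\|_*$. Since $2\alpha>1$, it is a contraction of the ball for large $t_1$. The fixed point is continuously differentiable and satisfies
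\begin{equation}\label{eq:asym}
a(t)\sim\frac c{2\alpha}t^{-2\alpha},\qquad\dot a(t)\sim-ct^{-2\alpha-1},\qquad\dot\sigma=1+\dot a+\eta a\to1 .
\end{equation}
Set $X=(\zeta,a)$ and $\nu=(w-\zeta,-\sigma)$. By \eqref{eq:c}, \eqref{eq:height} and the formula for $\dot\sigma$,
\begin{equation}\label{eq:exact}
\dot X+\dot\nu=b-\eta X+JX,\qquad\ip{\nu}{\dot X}=0 .
\end{equation}

\emph{Step 3: $\nu(t)$ is a normal vector.} Let $I(t,s)=\ip{\dot\nu(t)}{X(t)-X(s)}$. We claim that, if $t_0\ge t_1$ is large enough,
\begin{equation}\label{eq:sign}
(t-s)\,I(t,s)\ge0\qquad\text{for all }s,t\ge t_0 .
\end{equation}
Put $\tau=\log(t/s)$ and $\Lambda=|s^{-2\alpha}-t^{-2\alpha}|=2(st)^{-\alpha}\sinh(\alpha|\tau|)$. Expanding the inner product,
\begin{equation}\label{eq:I}
I(t,s)=(st)^{-\alpha}S(\tau)+\dot\sigma(t)\big(a(s)-a(t)\big)-\ip{\eta\zeta(t)+\dot\zeta(t)}{\zeta(t)-\zeta(s)} .
\end{equation}
For the second term, integrate the estimate for $\dot a$ in \eqref{eq:asym} between $s$ and $t$, and use $c/(2\alpha)\ge9\eta/2$. For large $t_0$, this term has the sign of $\tau$ and absolute value at least $4\eta\Lambda$.

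For the third term, $\|\dot\zeta(t)\|\le\sqrt{1+\alpha^2}\,t^{-\alpha-1}$ and $\alpha>1/2$ give
\[
\|\zeta(t)-\zeta(s)\|\le\sqrt5\,|s^{-\alpha}-t^{-\alpha}|,\qquad\|\eta\zeta(t)+\dot\zeta(t)\|\le(\eta+2/t_0)\,t^{-\alpha}.
\]
Since $t^{-\alpha}|s^{-\alpha}-t^{-\alpha}|\le\Lambda$, the third term has absolute value at most $3\eta\Lambda$ for large $t_0$. Therefore
\[
\operatorname{sign}(\tau)\,(st)^\alpha I(t,s)\ge S(|\tau|)+2\eta\sinh(\alpha|\tau|)\ge0
\]
by \eqref{eq:sine}, which proves \eqref{eq:sign}.

By the second identity in \eqref{eq:exact}, $I(t,s)$ is the $t$-derivative of $\ip{\nu(t)}{X(t)-X(s)}$. This function vanishes at $t=s$, so by \eqref{eq:sign} it is non-negative for all $s,t\ge t_0$. Let $\mathcal C$ be the closed convex hull of $\{X(s):s\ge t_0\}$, which is compact. We have shown that $\nu(t)\in N_{\mathcal C}(X(t))$, that is, $X(t)=\pi_{\mathcal C}(X(t)+\nu(t))$.

\emph{Step 4: the game.} By Step 3 and \eqref{eq:exact}, $Z=X+\nu$ solves \eqref{eq:diag} with $\epsilon=1$. So $x(t)=(X(t_0+t),X(t_0+t))$ is a trajectory of MD in the game \eqref{eq:family}. For large $t_0$ we have $a>0$ on $[t_0,\infty)$, so $\ip{b}{\cdot}\le0$ on $\mathcal C$. Also $0=\lim X(t)\in\mathcal C$. By \eqref{eq:VI}, the NE is $\xs=0$, and
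\[
\|x(t)-\xs\|^2=2(t_0+t)^{-2\alpha}+2a(t_0+t)^2\sim2t^{-1-\theta}.
\]
The choice $m=1$ gives $\mathcal C\subset\R^3$. The choice $\omega=1/m$ gives $n=4m+2=\bigO(\log(1/\theta))$ and $\kappa=\sqrt{1+\eta^{-2}}\le31/\theta$.
\end{proof}

\end{document}
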